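\documentclass{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
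\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssc}{\mathrm{sc}}
\begin{document}
\title{Hecke algebras for tame types in arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be a tamely ramified connected reductive group over a non-archimedean local field $F$. We prove that the Hecke algebra of any type attached to a Yu datum, supercuspidal or not, is isomorphic to a depth-zero Hecke algebra. We make no assumption on the residue characteristic $p$, and we do not assume Yu's genericity condition (GE2). The depth-zero group is an extension of a $p$-group by a twisted Levi subgroup of $G$, and it cannot in general be replaced by its identity component. We also obtain the corresponding equivalence of categories.
\end{abstract}
\maketitle

\section{Introduction}
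Let $F$ be a non-archimedean local field with residue characteristic $p$, and let $G$ be a connected reductive $F$-group which splits over a tame extension. By \cite{Ber}, the category of smooth complex representations of $G(F)$ is a product of indecomposable subcategories, the \emph{Bernstein blocks}. A block which has a \emph{type} $(K,\rho)$ is the module category of the Hecke algebra of that type \cite{BK}. Hecke algebras of depth-zero types are described in \cite{Mo1,AFMO1}, so one would like to reduce the other Hecke algebras to these.

In \cite{Yu}, Yu built supercuspidal types from a sequence $G^0\subsetneq\dots\subsetneq G^d=G$ of twisted Levi subgroups and characters of these groups, subject to two genericity conditions (GE1) and (GE2). He conjectured that their Hecke algebras are depth-zero Hecke algebras of $G^0(F)$. After partial results in \cite{AM}, Ohara proved this in \cite{Oh}. Adler, Fintzen, Mishra and Ohara \cite{AFMO2} extended the isomorphism to all the types of Kim and Yu \cite{KY}. Both theorems require that $p$ be odd and that (GE2) hold. Dat and Fintzen \cite{DF} obtained equivalences of categories over $\overline{\Z}[1/p]$ when $p$ is odd and is a torsion prime neither for $G$ nor for its dual, which implies (GE2). Fintzen and Kaletha \cite{FK} recently recast the construction of types and the reduction to depth zero in terms of double covers.

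Supercuspidal representations have been constructed beyond these hypotheses. Fintzen and Schwein \cite{FS} allow $p=2$ and drop (GE2), for residue fields with more than two elements, at the cost of choices made by Clifford theory. Takaya \cite{Tak} gives a canonical construction for $p=2$ under (GE2), and asks what happens without it. To our knowledge, no reduction to depth zero was known without (GE2).

In this paper we remove both hypotheses. Take any $p$ and any datum satisfying (GE1). Let $\theta$ be the product of its characters on $G^0(F)$, and let $N$ be the group of elements of $G(F)$ which normalize every $G^i$ and fix the positive-depth part of $\theta$. Then $N/G^0(F)$ is a finite $p$-group, which is trivial under (GE2). For every pair $(K,\rho)$ attached to the datum we construct a support-preserving isomorphism
\[\check{\cH}(G(F),\rho)\simeq\check{\cH}(N,\rho_{-1}),\]
where $\rho_{-1}$ has depth zero (Theorem~\ref{main}). The right side is an ordinary Hecke algebra of $N$, not twisted by any cocycle. The result also holds over any $\overline{\Z}[1/p]$-algebra (Proposition~\ref{coeff}), and it becomes false if $N$ is replaced by $G^0(F)$ (Remark~\ref{sharp}).

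Our second result is that the datum cuts out a product of Bernstein blocks which is equivalent to the depth-zero category of $N$ (Theorem~\ref{blocks}). This is proved for complex coefficients only. If $p$ does not divide the order of the Weyl group, all blocks arise from Yu data \cite{Fin}. For small $p$ this is not so in general, and we say nothing about the remaining blocks.

The proof realizes all the Heisenberg representations of the datum inside a single Weil representation of a $p$-adic unitary group. It then shows that two classes in $H^2(N,\C^\times)$ vanish: the metaplectic class, and the obstruction to extending the positive-depth part of $\theta$. Several ideas come from elsewhere. Metaplectic covers of coadjoint stabilizers occur in Duflo's orbit method \cite{Duf}. Compatible families of Heisenberg--Weil representations over the building are used in \cite{AFMO2,DF}, and unitary structures on weight spaces, over the residue field, in \cite{Tak}. Disconnected groups and simply connected covers are used to handle the failure of (GE2) in \cite{FS}. We do not compare our normalization with the quadratic twist of \cite{FKS}.

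The paper is arranged as follows. Section~\ref{secyu} recalls Yu's groups and characters, and Section~\ref{secint} computes their intertwining. Sections~\ref{secweil} and~\ref{secheis} deal with the first cohomology class, and Section~\ref{secext} with the second. We prove the isomorphism in Section~\ref{sechecke} and the equivalence in Section~\ref{secblock}.

\section{Notation and assumptions}
The prime $p$ is arbitrary. Let $\cO\supset\fp$ be the valuation ring of $F$ and its maximal ideal, with $\ord(F^\times)=\Z$. For a finite \'etale $F$-algebra $L$, let $\cO_L$ be the maximal order and $\fp_L$ its radical. Fix a character $\psi$ of $F$ which is trivial on $\fp$ and not on $\cO$. Representations are smooth, and complex unless stated otherwise. We write $\ind$ for compact induction, ${}^g(\cdot)$ for conjugation by $g$, and $\cH(\cdot)$ for the convolution algebra of locally constant compactly supported measures.

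Let $H$ be a connected reductive $F$-group which is \emph{tame}, that is, split by a tamely ramified extension. We write $\fh$ for its Lie algebra, $H_{\ssc}$ for the simply connected cover of its derived group, and $\cB(H,F)$ for its enlarged building. The Moy--Prasad filtrations are $H(F)_{x,t}$, $\fh_{x,t}$ and $\fh^*_{x,-t}=\{X\mid X(\fh_{x,t+})\subset\fp\}$. We abbreviate $X(d\alpha^\vee(1))$ to $X(\alpha^\vee)$. We use three standard facts; see \cite[Sections~1--2]{Yu}, \cite[6.4]{BT} and \cite{KP} for the first two.
\begin{description}
\item[F1] Any two points $x,y\in\cB(H,F)$ lie in the apartment $\cA(T,E)$ of a maximal $F$-torus $T$ split by a finite tame Galois extension $E$. Put $\Gamma=\mathrm{Gal}(E/F)$. Let $f$ be a $\Gamma$-invariant concave function on $\Phi(H,T)\cup\{0\}$ with $f(0)>0$. Then $H(E)_{x,f}$ is, as a set, the direct product of $T(E)_{f(0)}$ and the groups $U_\alpha(E)_{x,f(\alpha)}$ in any order, and $H^1(\Gamma,H(E)_{x,f})=1$. An intersection $H(E)_{x,f}\cap H(E)_{y,f'}$ is a group of the same kind.
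\item[F2] For $0<t\le t'\le 2t$ there is a canonical isomorphism $H(F)_{x,t}/H(F)_{x,t'}\simeq\fh_{x,t}/\fh_{x,t'}$. Over $E$ it is given root by root.
\item[F3] Every character of $H_{\ssc}(F)$ is trivial on $H_{\ssc}(F)_{x,0+}$. This follows from \cite{PR,Ri}; see \cite[Section~3.5]{Kal}.
\end{description}
We often check a factorization or a lifting over $E$, one root at a time. The solutions then form a torsor under a group as in F1, so one of them is $F$-rational. We call this argument \emph{descent}. For example, if $t>0$, then $H(F)_{x,t}$ is the product of $T(F)_t$ and the image of $H_{\ssc}(F)_{x,t}$. So by F3, a character of $H(F)$ is determined on $H(F)_{x,t}$ by its restriction to $T(F)_t$, and its triviality on $H(F)_{x,t}$ does not depend on $x$.

For a tame twisted Levi subgroup $H'\subset H$, let $\fh'^\perp$ be the sum of the nonzero weight spaces of the connected center of $H'$. We use $\fh=\fh'\oplus\fh'^\perp$ to view $\fh'^*$ inside $\fh^*$. For $x\in\cB(H',F)$, let $(H',H)_{x,a,b}$ be the group of $F$-points attached to the function equal to $a$ on $\Phi(H',T)\cup\{0\}$ and to $b$ on the other roots.

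\section{Yu's groups and characters}\label{secyu}
We fix the following datum.
\begin{description}
\item[D1] Tame twisted Levi subgroups $G^0\subsetneq\dots\subsetneq G^d=G$. We do not assume that $Z(G^0)/Z(G)$ is anisotropic.
\item[D2] Real numbers $0<r_0<\dots<r_{d-1}$. We put $s_i=r_i/2$.
\item[D3] Characters $\phi_i$ of $G^i(F)$ for $0\le i\le d$. For $i<d$ and for one, hence every, $x\in\cB(G^i,F)$, we require that $\phi_i$ be trivial on $G^i(F)_{x,r_i+}$ and given on $G^i(F)_{x,r_i}$ by $\psi\circ X_i$. Here $X_i\in\fg^{i*}_{x,-r_i}$ is fixed by $G^i$ and satisfies
\[\tag{GE1}\ord X_i(\alpha^\vee)=-r_i\quad\text{for all }\alpha\in\Phi(G^{i+1},T)\setminus\Phi(G^i,T).\]
\end{description}
By invariance, $X_i$ kills the root spaces and the coroots of $G^i$. Let $\bar X_i\in X^*(T)\otimes k_E$ be the reduction of $aX_i|_{\mathfrak t}$, where $\ord a=r_i$ and $k_E$ is the residue field. Condition (GE2), which we do not impose, says that the stabilizer of $\bar X_i$ in the Weyl group $W^{i+1}$ of $G^{i+1}$ is $W^i$.

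Let $\cB$ be the image of $\cB(G^0,F)$ in $\cB(G,F)$, and let $\theta=\prod_i\phi_i|_{G^0(F)}$. For $x\in\cB$ put
\[P^0_x=G^0(F)_{x,0+},\qquad P_x=P^0_x\prod_{i<d}G^{i+1}(F)_{x,s_i},\qquad Q_x=P^0_x\prod_{i<d}G^{i+1}(F)_{x,s_i+}.\]
Let $\theta_x=\prod_i\hat\phi_i|_{Q_x}$ be Yu's character \cite[Section~4]{Yu}. Here $\hat\phi_d=\phi_d$. For $i<d$, the character $\hat\phi_i$ of $G^i(F)_{x,0+}G(F)_{x,s_i+}$ extends $\phi_i$ and is given on the second factor by F2 and the projection $\fg\to\fg^i$.

Let $H^i$ be the preimage of $G^i$ in $G^{i+1}_{\ssc}$. Let $J^i_x\supset J^i_{x,+}\supset J^i_{x,++}$ be the groups $(H^i,G^{i+1}_{\ssc})_{x,a,b}$ for $(a,b)=(r_i,s_i)$, $(r_i,s_i+)$ and $(r_i+,s_i+)$.

\begin{lemma}\label{structure}
Let $x,y\in\cB$.
\begin{enumerate}
\item $P_x\cap P_y$ is the product of $P^0_x\cap P^0_y$ and the images of the $J^i_x\cap J^i_y$. Also $Q_x$ is the product of $P^0_x$ and the images of the $J^i_{x,++}$.
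\item $\theta_x$ equals $\theta$ on $P^0_x$, and it pulls back to $\psi\circ X_i$ on $J^i_{x,+}$. In particular it is trivial on $J^i_{x,++}$.
\item $P_x$ fixes $\theta_x$. The images of $P^0_x,J^0_x,\dots,J^{d-1}_x$ commute with each other modulo $\ker\theta_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows by descent. On the image of $J^i_{x,+}$, the character $\hat\phi_j$ is trivial for $j<i$ because $r_j<r_i$. It is $\psi\circ X_i$ for $j=i$, and it is trivial for $j>i$ by F3. This gives (2). By \cite[6.4.44]{BT}, we have $[J^i_x,J^i_{x,+}]\subset J^i_{x,++}$, and $G^i(F)_{x,0+}$ acts trivially on $J^i_x/J^i_{x,++}$. The group $G^i(F)_{x,0+}$ contains $P^0_x$ and the images of the $J^j_x$ with $j<i$. So (3) follows from (1) and (2).
\end{proof}

We define
\[N=\{n\in G(F)\mid {}^nG^i=G^i\text{ for all }i,\ \text{and }{}^n\theta=\theta\text{ on }P^0_x\text{ for all }x\in\cB\}.\]
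This group contains $G^0(F)$ and preserves $\cB$. It is the group of $F$-points of a union of components of the normalizer of $G^0$.

\begin{lemma}\label{N}
\begin{enumerate}
\item For $n\in N$ we have ${}^n\theta_x=\theta_{nx}$. Moreover $\ord({}^nX_i-X_i)(\alpha^\vee)>-r_i$ for every root $\alpha$ of $G^{i+1}$.
\item $N/G^0(F)$ is a finite $p$-group. It is trivial if \textup{(GE2)} holds for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equality ${}^n\theta_x=\theta_{nx}$ follows from Lemma~\ref{structure}(1),(2). Let $T\subset G^0$ be a tame maximal torus and $T'$ its preimage in $G^{i+1}_{\ssc}$. On $T'(F)_{r_i}$, the characters $\theta$ and ${}^n\theta$ pull back to $\psi\circ X_i$ and $\psi\circ{}^nX_i$. Hence ${}^nX_i-X_i$ has depth $>-r_i$ on $\mathfrak t'$, over $F$ and so over $E$. This proves (1).

Let $n\in N\cap G^{i+1}(F)$. It fixes $\phi_j$ for $j>i$, while $\phi_j$ and ${}^n\phi_j$ are trivial on $T(F)_{r_i}$ for $j<i$. So ${}^n\phi_i=\phi_i$ on $T(F)_{r_i}$. It follows that $(N\cap G^{i+1}(F))/(N\cap G^i(F))$ embeds in $\mathrm{Stab}_{W^{i+1}}(\bar X_i)/W^i$. This quotient is trivial under (GE2), and we check that it is always a $p$-group (cf.\ \cite{St,FS}). An element of order prime to $p$ which fixes $\bar X_i$ also fixes a lift of $\bar X_i$ to the Witt vectors of $k_E$, by averaging. So it is a product of reflections fixing this lift. These lie in $W^i$ by (GE1).
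\end{proof}

\section{Intertwining}\label{secint}
\begin{proposition}\label{intertwining}
Let $x,y\in\cB$.
\begin{enumerate}
\item If $g\in G(F)$ and $\theta_y={}^g\theta_x$ on $Q_y\cap{}^gQ_x$, then $g\in P_yNP_x$.
\item $N\cap P_yP_x=P^0_yP^0_x$. Hence $P^0_y\backslash N/P^0_x$ injects into $P_y\backslash G(F)/P_x$.
\end{enumerate}
\end{proposition}

We first treat one step of the sequence. The first half of the next proof follows \cite[Sections~8--9]{Yu}. The second half replaces the use of (GE2).

\begin{lemma}\label{onestep}
Let $H$ be tame and $r=2s>0$. For $k=1,2$, let $H_k\subset H$ be a tame twisted Levi subgroup, let $x_k\in\cB(H_k,F)$, and let $X_k\in\fh^*_{k,x_k,-r}$ be $H_k$-invariant and satisfy \textup{(GE1)} in $H$. Put $J_k=(H_k,H)_{x_k,r,s}$ and $J_{k,+}=(H_k,H)_{x_k,r,s+}$. If $\psi\circ X_1=\psi\circ X_2$ on $J_{1,+}\cap J_{2,+}$, then ${}^{j_1}H_1={}^{j_2}H_2$ for some $j_k\in J_k$.
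\end{lemma}
\begin{proof}
Put $\mathfrak J_k=\fh_{k,x_k,r}\oplus\fh^\perp_{k,x_k,s+}$. Let $A\in\mathfrak J_1\cap\mathfrak J_2$. By descent in an apartment containing $x_1$ and $x_2$, some element of $H(F)_{x_1,s+}\cap H(F)_{x_2,s+}$ has image $A$ in $\fh_{x_k,s+}/\fh_{x_k,r+}$ for both $k$. It lies in $J_{1,+}\cap J_{2,+}$. So $X_1-X_2$ maps $\mathfrak J_1\cap\mathfrak J_2$ into $\fp$. By lattice duality, some $Y\in\fh^*$ lies in $X_k+\fh^*_{k,x_k,(-r)+}+(\fh_k^\perp)^*_{x_k,-s}$ for both $k$.

By (GE1), $A\mapsto\mathrm{ad}^*(A)X_k$ maps $\fh^\perp_{k,x_k,t}$ onto $(\fh_k^\perp)^*_{x_k,t-r}$. So if the $(\fh_k^\perp)^*$-component of $Y$ has depth $t-r$ with $t\ge s$, conjugation by a suitable element of $J_k\cap H(F)_{x_k,t}$ increases that depth. It keeps the other component in $X_k+\fh^*_{k,x_k,(-r)+}$. In the limit, $Y$ is $J_k$-conjugate into this coset. After conjugating $(H_k,x_k,X_k)$ by an element of $J_k$, we may therefore assume that
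\[Y\in X_k+\fh^*_{k,x_k,(-r)+}\qquad(k=1,2).\]
We show that $H_1=H_2$, working over a tame extension $E$ which splits both groups.

Let $Z_k$ be the connected center of $H_k$; it fixes $Y$. For the form $\omega_Y(A,B)=Y([A,B])$, the spaces $\fh_1$ and $\fh_1^\perp$ are orthogonal, and the second is non-degenerate by (GE1). So the radical of $\omega_Y$ lies in $\fh_1$. Let $C$ be the reduced connected stabilizer of $Y$ over an algebraic closure. It contains $Z_1$ and $Z_2$, and its Lie algebra lies in the radical. So $Z_1$ acts trivially on $\mathrm{Lie}(C)$, and hence centralizes $C$. Thus $Z_1$ and $Z_2$ commute, and $M=H_1\cap H_2$ is a Levi subgroup of both $H_k$.

Write $x_1=uz_1$ with $z_1\in\cB(M,E)$ and $u\in U(E)$, where $MU$ is a parabolic subgroup of $H_1$. Then ${}^{u^{-1}}(Y-X_1)\in\fh^*_{1,z_1,(-r)+}$, and the $Z_2$-fixed component of this element is $Y-X_1$. So $Y-X_1\in\fh^*_{1,z_1,(-r)+}$. Define $z_2$ in the same way. Choose an apartment of $M$ containing $z_1$ and $z_2$, and a Chevalley basis $(e_\alpha)$ for its torus. At any point of the apartment, $e_\alpha$ and $e_{-\alpha}$ have opposite depths.

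Let $D$ be the Gram determinant of $\omega_Y$ on the $m$ vectors $e_\alpha$ with $\alpha\in\Phi(H_1)\setminus\Phi(H_2)$. At $z_2$, the form $\omega_Y$ has leading term $\omega_{X_2}$, so $\ord D=-rm$ by (GE1). On $\fh_1$ we have $\omega_Y=\omega_{Y-X_1}$, so computing at $z_1$ gives $\ord D>-rm$ unless $m=0$. Therefore $H_1\subset H_2$, and equality holds by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{intertwining}]
(1) The hypothesis depends only on $P_ygP_x$. Suppose that $g$ normalizes $G^j$ for all $j>i$. Then it acts on $G^{i+1}_{\ssc}$. By Lemma~\ref{structure}(2), Lemma~\ref{onestep} applies to $(H^i,y,X_i)$ and $({}^gH^i,gx,{}^gX_i)$. So after multiplying $g$ by elements of $P_y\cap G^{i+1}(F)$ and $P_x\cap G^{i+1}(F)$, it normalizes $G^i$ as well. By descending induction we may assume that $g$ normalizes every $G^j$. Take a tame maximal torus $T\subset G^0$ whose apartment contains $y$ and $gx$. The character ${}^g\theta\cdot\theta^{-1}$ of $G^0(F)$ is trivial on $T(F)_{0+}$, hence on every $P^0_z$. So $g\in N$.

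(2) Choose $T\subset G^0$ with $x,y\in\cA(T,E)$, and let $P_x(E)$, $P_y(E)$ be the corresponding groups over $E$. Choose opposite Borel subgroups $TU^\pm$ of $G_E$ with $P_y(E)\cap U^+\subset P_x(E)$ and $P_x(E)\cap U^-\subset P_y(E)$. Then
\[P_y(E)P_x(E)=(P_y(E)\cap U^-)\,T(E)_{0+}\,(P_x(E)\cap U^+).\]
Suppose that $n\in N$ lies in this set. Write $n=gw$ with $g\in G^0(E)$ and with $w$ normalizing $T$ and $U^+\cap G^0$. The Bruhat decomposition of $g$ gives $n=u^-w'u^+$ with $u^\pm\in U^\pm\cap G^0$ and $w'\in N_G(T)$. As $n\in U^-TU^+$, we get $w'\in T$. Uniqueness of coordinates in the big cell now gives $n\in G^0(E)_{y,0+}G^0(E)_{x,0+}$, and descent gives $n\in P^0_yP^0_x$. The last assertion follows by replacing $x$ with its $N$-translates.
\end{proof}

\section{Weil representations of semilinear unitary groups}\label{secweil}
Let $L$ be a finite product of tame extensions of $F$, with an $F$-linear involution $a\mapsto\bar a$ which makes it a quadratic \'etale algebra over the fixed algebra $L_0$. By tameness there is $c\in\cO_L$ with $c+\bar c=1$. Let $V$ be a faithful finitely generated $L$-module with a non-degenerate skew-Hermitian form $h$. Put $\omega=\Tr_{L/F}\circ h$ and
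\[\bH=\{(v,z)\in V\times L\mid z-\bar z=h(v,v)\}/\ker\Tr_{L_0/F},\quad (v,z)(v',z')=(v+v',z+z'+h(v,v')).\]
This is a central extension of $V$ by $F$ with commutator $\omega$. A semilinear isometry $g$ of $V$, lying over an automorphism $\sigma$ of $L/F$ which commutes with the involution, acts by $(v,z)\mapsto(gv,\sigma z)$. Let $\cS$ be the irreducible representation of $\bH$ with central character $\psi$.

For an $\cO_L$-lattice $\Lambda\subset V$ put $\Lambda^\vee=\{v\mid h(v,\Lambda)\subset\fp_L\}$. By tameness this is the dual for $\psi\circ\omega$. We call $\Lambda$ \emph{good} if $\fp_L\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$. In that case put
\[\bH_\Lambda=\{(v,z)\mid v\in\Lambda^\vee,\ z\in\cO_L\},\qquad\bH_{\Lambda,+}=\{(v,z)\mid v\in\Lambda,\ z\in\fp_L\}.\]
In the coordinates $(v,ch(v,v)+t)\mapsto(v,\Tr_{L_0/F}t)$, these groups are $\Lambda^\vee\times\cO$ and $\Lambda\times\fp$. Let $\eps_\Lambda$ be the projector onto the space $\cS^\Lambda$ of $\bH_{\Lambda,+}$-fixed vectors. By the Stone--von Neumann theorem, $\cS^\Lambda$ is irreducible under $\bH_\Lambda$ and $\cS=\ind_{F\bH_\Lambda}^{\bH}\cS^\Lambda$. Moreover, a test function with central character $\psi^{-1}$, integrated against the self-dual measure of $V$, has trace on $\cS$ equal to its value at $1$.

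\begin{lemma}\label{twolattices}
Let $\Lambda,\Lambda'$ be good. Then $\tr(\eps_\Lambda\eps_{\Lambda'})=\vol(\Lambda\cap\Lambda')/(\vol\Lambda\cdot\vol\Lambda')$, which is a power of $p$. The space $\Hom_{\bH_\Lambda\cap\bH_{\Lambda'}}(\cS^\Lambda,\cS^{\Lambda'})$ is a line, spanned by $\eps_{\Lambda'}|_{\cS^\Lambda}$.
\end{lemma}
\begin{proof}
The trace follows from the formula just recalled. So $\eps_{\Lambda'}|_{\cS^\Lambda}$ is a nonzero element of the Hom space. By Mackey's formula, that space embeds in $\End_{\bH}(\cS)=\C$.
\end{proof}

We call $g\in U(V)$ \emph{small for $\Lambda$} if $g^{p^m}\to1$ and $g$ preserves $\Lambda$ and acts trivially on $\Lambda^\vee/\Lambda$. Such a $g$ acts trivially on $\bH_\Lambda/\bH_{\Lambda,+}$. So any operator on $\cS$ implementing $g$ is a scalar on $\cS^\Lambda$.

\begin{proposition}\label{weil}
Let $\Delta\supset U(V)$ be a group of semilinear isometries such that $\Delta/U(V)$ is a $p$-group. Then $\cS$ extends to $\bH\rtimes\Delta$, by an action $\w$ of $\Delta$, so that $\w(g)$ is the identity on $\cS^\Lambda$ whenever $\Lambda$ is good and $g$ is small for $\Lambda$.
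\end{proposition}
\begin{proof}[Proof for $p$ odd]
With $c=1/2$, the group $\bH$ is the usual Heisenberg group. Let $\widetilde{\mathrm{Sp}}$ be the group of pairs consisting of $g\in\mathrm{Sp}(V)$ and an operator implementing $g$. We say that a character of a subgroup has \emph{weight} $m$ if it is $z\mapsto z^m$ on the scalars. We use two known results.
\begin{enumerate}
\item[(a)] $\widetilde{\mathrm{Sp}}$ has a character $\mu$ of weight $2$, whose kernel is the metaplectic double cover. It is trivial on the pairs which preserve a self-dual $\cO$-lattice and fix the vector attached to that lattice \cite[Chapter~2, II]{MVW}.
\item[(b)] The projective action of $U(V)$ on $\cS$ lifts to a smooth representation \cite[Chapter~3, I]{MVW}, \cite{Ku}. On a split factor of $L$ this is the Schr\"odinger model.
\end{enumerate}
For $g$ small for $\Lambda$, let $\tilde g$ be the lift which is the identity on $\cS^\Lambda$. We need a character of $\widetilde\Delta$ of weight $1$ which kills all such $\tilde g$. There is a self-dual $\cO$-lattice between $\Lambda$ and $\Lambda^\vee$, so $\mu(\tilde g)=1$ by (a).

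By (b) there is a character $\chi$ of $\widetilde U(V)$ of weight $1$ for which every $\chi(\tilde g)$ has $p$-power order. Let $\lambda$ be the composite of $\chi^2\mu^{-1}$ with a retraction of $\C^\times$ onto the uniquely $2$-divisible group $\mu_{p^\infty}$. Then $\chi\lambda^{-1/2}$ has weight $1$ and kills every $\tilde g$. Compose it with the transfer from $\widetilde\Delta$ to $\widetilde U(V)$. We get a character $\chi'$ of odd weight $m=[\Delta:U(V)]$. It kills every $\tilde g$, because these elements are permuted by conjugation. The character $\chi'\mu^{(1-m)/2}$ is the one required.
\end{proof}

\begin{proof}[Proof for $p=2$]
By tameness, each factor of $L/L_0$ is split or unramified.

\emph{Step 1.} Suppose that $V$ has a self-dual $\cO_L$-lattice. For self-dual $\Lambda$ and $\Lambda'$ put
\[k(\Lambda,\Lambda')=(-1)^{\ell}\,[\Lambda:\Lambda\cap\Lambda']^{-1/2},\]
where $\ell$ is the length of the part of $\Lambda/(\Lambda\cap\Lambda')$ over the non-split factors. This is symmetric in the two lattices. We claim that for any three self-dual lattices,
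\begin{equation}\label{triple}
\tau:=\tr(\eps_{\Lambda_0}\eps_{\Lambda_1}\eps_{\Lambda_2})=k(\Lambda_0,\Lambda_1)k(\Lambda_1,\Lambda_2)k(\Lambda_2,\Lambda_0).
\end{equation}
Both sides are multiplicative, so we may assume that $L_0$ is a field, with $q$ elements in its residue field. The $\eps_{\Lambda_j}$ are orthogonal projectors of rank one. So the two sides have the same absolute value, by Lemma~\ref{twolattices}. If $L$ is split, the lines $\cS^{\Lambda_j}$ are spanned by characteristic functions in the Schr\"odinger model. Then $\tau>0$, as required.

Let $L$ be a field. We have $|\tau|=q^{-\ell}$, where $\ell$ is now the sum of the three lengths. Let $D$ be the lattice of triples $(v_j)\in\prod\Lambda_j$ with sum $0$. Define $\mathsf Q\colon D\to L_0$ by $\prod_j(v_j,ch(v_j,v_j))=(0,\mathsf Q(v))$, so that $\mathsf Q(av)=a\bar a\,\mathsf Q(v)$. For large $n$, the trace formula gives
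\[\tau=q^{-2m}\sum_{v\in D/\fp_L^nD}\psi(\Tr\mathsf Q(v))\]
for some integer $m$. The sum is real, because $-1$ is the norm of a unit. Being a real algebraic integer of absolute value $q^{2m-\ell}$, it is the rational integer $\pm q^{2m-\ell}$. The $(q+1)$-st roots of unity have norm $1$ and act freely on the nonzero $v$. So the sum is congruent to $1$ modulo $q+1$. As $q+1\ge3$, the sign is $(-1)^\ell$. This proves \eqref{triple}.

By \eqref{triple}, there are nonzero vectors $f_\Lambda\in\cS^\Lambda$, unique up to a common scalar, such that $\eps_{\Lambda'}f_\Lambda=k(\Lambda,\Lambda')f_{\Lambda'}$. Indeed, fix $f_{\Lambda_0}$ and let the case $\Lambda=\Lambda_0$ define the others. So every semilinear isometry $g$ is implemented by a unique operator $\w(g)$ with $\w(g)f_\Lambda=f_{g\Lambda}$ for all $\Lambda$, and $\w$ is a homomorphism.

Let $g$ be small for a good lattice $\Lambda$. On each non-split factor, the parity of the length of $\Lambda^\vee/\Lambda$ does not depend on $\Lambda$, so it is even. Hence there is a self-dual $\Lambda'$ between $\Lambda$ and $\Lambda^\vee$. Then $\w(g)$ fixes $f_{\Lambda'}\in\cS^\Lambda$, so it is the identity on $\cS^\Lambda$.

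\emph{Step 2.} In general, let $L'$ be the product of the non-split factors on which that parity is odd. Give $V'=L'$ the form $(c-\bar c)v\bar v'$. As $c-\bar c$ is a unit, $\Lambda'=\fp_{L'}$ is good with dual $\cO_{L'}$. So $V\oplus V'$ has a self-dual lattice. Every element of the $2$-group $\bar\Delta=\Delta/U(V)\subset\Aut(L)$ lifts to a semilinear isometry of $V'$, because units of $L_0$ are norms. The lifts form a profinite extension of $\bar\Delta$ by $U(V')$. Let $\Delta'$ be a Sylow pro-$2$ subgroup of it. The kernel of the surjection $\Delta'\to\bar\Delta$ consists of elements which are small for $\Lambda'$.

Let $\cS'$ be the Heisenberg representation for $V'$. The space $\cS'^{\Lambda'}$ is a tensor product over the factors $L_j$ of $L'$. The stabilizer of $L_j$ in $\Delta'$ acts on the $j$-th finite Heisenberg group through its image in $\Aut(L_j/F)$. This image is a $2$-group, so it is cyclic because $L_j/F$ is tame. Projective representations of cyclic groups lift. By tensor induction, the projective action of $\bar\Delta$ on $\cS'^{\Lambda'}$ lifts. This determines a linear action of $\Delta'$ on $\cS'$.

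Step 1 gives an action of $\Delta\times_{\bar\Delta}\Delta'$ on $\cS\otimes\cS'$. Dividing by the action on $\cS'$, we get an action on $\cS$. In it, $(g,g')$ is the identity on $\cS^\Lambda$ whenever $g$ is small for $\Lambda$. In particular the elements $(1,g')$, which act by scalars, act trivially. So the action factors through $\Delta$.
\end{proof}

\section{Heisenberg representations}\label{secheis}
We return to the datum of Section~\ref{secyu}. Let $V^i$ be the complement $\fg^{i\perp}$ of $\fg^i$ in $\fg^{i+1}$, and put $V=\bigoplus_iV^i$. We give $V$ the $G^0$-invariant form $\omega=\bigoplus_iX_i([\cdot,\cdot])$. For $x\in\cB$ put $\Lambda_x=\bigoplus_iV^i_{x,s_i+}$. By (GE1), $\omega$ is symplectic and the dual of $\Lambda_x$ is $\bigoplus_iV^i_{x,s_i}$.

Let $L$ be the algebra of endomorphisms of $V$ which commute with the algebraic group $G^0$. Any maximal torus of $G^0$ acts on $V$ with distinct weights, so $L$ is diagonal in any root basis. Hence $L$ is a product of tame extensions, and $\cO_L$ preserves the filtrations. The adjoint involution of $\omega$ exchanges the eigenvalues at $\alpha$ and $-\alpha$. These two roots differ on the connected center of $G^0$, so $L$ is quadratic \'etale over $L_0$. Define $h$ by $\Tr_{L/F}(a\,h(v,v'))=\omega(av,v')$ for $a\in L$.

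We are now in the setting of Section~\ref{secweil}, and every $\Lambda_x$ is good. We write $\bH_x$, $\bH_{x,+}$, $\eps_x$ and $\eta_x$ for $\bH_{\Lambda_x}$, $\bH_{\Lambda_x,+}$, $\eps_{\Lambda_x}$ and $\cS^{\Lambda_x}$. If $d=0$, we take $\cS=\C$.

We construct a homomorphism $\sigma_x\colon J^i_x\to\bH_x/\bH_{x,+}$, a version of Yu's special isomorphism \cite[Proposition~11.4]{Yu}. Work first over $E$, with $x\in\cA(T,E)$. The quotient of $J^i_x(E)$ by the kernel of $X_i\colon J^i_{x,+}(E)\to k_E$ is a central extension of $V^i(E)_{x,s_i}/V^i(E)_{x,s_i+}$ by $k_E$. Its commutator is $\omega$, and the root subgroups split it over each root space. So there is a unique homomorphism $\sigma_x$ which is $X_i$ on $J^i_{x,+}(E)$ and sends a root element with image $v\in V^i(E)$ to $(v,0)$.

Let $\lambda$ be a cocharacter of the center of $G^0$. The form $h$ vanishes on the part of $V$ with positive $\lambda$-weight. So $\sigma_x(j)=(v,0)$ for every $j\in J^i_x(E)$ contracted by $\lambda$, where $v$ is the image of $j$. These elements and $J^i_{x,+}(E)$ generate $J^i_x(E)$. Hence $\sigma_x$ is independent of $T$, and it descends to $F$.

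By Lemma~\ref{structure}, we get an action of $P_x$ on $\eta_x$ in which $P^0_x$ acts by $\theta$ and $J^i_x$ acts through $\sigma_x$. Since $P_x/Q_x\simeq\Lambda_x^\vee/\Lambda_x$, this is the unique irreducible representation of $P_x$ which contains $\theta_x$.

\begin{proposition}\label{system}
\begin{enumerate}
\item For $x,y\in\cB$, the space $\Hom_{P_x\cap P_y}(\eta_x,\eta_y)$ is a line, spanned by $t_{y,x}=\eps_y|_{\eta_x}$.
\item There is an action $\w$ of $N$ on $\sum_x\eta_x$ such that $\w(n)\eps_x=\eps_{nx}\w(n)$ and $\w(n)\eta_x(k)=\eta_{nx}({}^nk)\w(n)$ for $k\in P_x$, and such that $\w(P^0_x)$ is trivial on $\eta_x$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose $T$ with $x,y\in\cA(T,E)$. Writing $j\in J^i_x\cap J^i_y$ as a product of root elements, we find an element of $\bH_x(E)\cap\bH_y(E)$ which lifts both $\sigma_x(j)$ and $\sigma_y(j)$. These lifts form a torsor under $\bH_{x,+}(E)\cap\bH_{y,+}(E)$. This group is an extension of two lattices, which have trivial $H^1$ by tameness, so there is a rational lift. By descent, every vector of $V^i_{x,s_i}\cap V^i_{y,s_i}$ is the image, at both points, of some such $j$. By Lemma~\ref{structure}(1), the groups $P_x\cap P_y$ and $\bH_x\cap\bH_y$ therefore act on $\eta_x\oplus\eta_y$ by the same operators, up to scalars. Now apply Lemma~\ref{twolattices}.

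(2) For $n\in N$, the map $\Ad(n)$ normalizes $L$. The form $\omega(\Ad(n)\cdot,\Ad(n)\cdot)$ is $G^0$-invariant, so it equals $\omega(a_n\cdot,\cdot)$ with $a_n\in L$. The eigenvalue of $a_n$ at a root $\alpha$ of $V^i$ is ${}^{n^{-1}}\!X_i(\alpha^\vee)/X_i(\alpha^\vee)$. So $a_n\in1+\fp_{L_0}$ by Lemma~\ref{N}(1). By tameness, $a_n^{-1}=b\bar b$ for some $b\in1+\fp_L$. Then $\Ad(n)b$ is a semilinear isometry which takes $\Lambda_x$ to $\Lambda_{nx}$.

Let $\Delta$ be generated by these maps and $U(V)$. By Lemma~\ref{N}(2), Proposition~\ref{weil} applies to $\Delta$. Two choices of $b$ differ by an element which is small for every $\Lambda_x$. So $\w(n):=\w(\Ad(n)b)$ is a well-defined action on $\sum_x\eta_x$. For $u\in P^0_x$ we may take $b=1$, and $\Ad(u)$ is small for $\Lambda_x$.

It remains to check the second identity. For $k\in P^0_x$ it follows from the definition of $N$. For $J^i_x$ we need $\sigma_{nx}({}^nj)=\Ad(n)b\cdot\sigma_x(j)$. This holds on $J^i_{x,+}(E)$ by Lemma~\ref{N}(1). It holds on the contracted elements because $b$ acts trivially on the graded pieces of $V(E)$.
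\end{proof}

\section{Extension of the character}\label{secext}
The group $N$ fixes only the positive-depth part of $\theta$. Nevertheless this part extends.

\begin{theorem}\label{extension}
There is a character $\tilde\theta$ of $N$ which equals $\theta$ on $P^0_x$ for every $x\in\cB$.
\end{theorem}

Fix a tame maximal torus $T\subset G^0$, and put $\Phi=\Phi(G,T)$ and $W=W^d$. Enlarge $E$ so that it has a uniformizer $\varpi$ with $\varpi^e\in F$, where $e$ is the ramification index. Then $E^\times=E_t\times E_+$ as $\Gamma$-modules. Here $E_+=1+\fp_E$, and $E_t$ is generated by $\varpi$ and the roots of unity of order prime to $p$. Correspondingly $S(E)=S_t\times S_+$ for every $F$-torus $S$ split by $E$. By tameness, $Y\otimes E_+$ is cohomologically trivial for every $\Gamma$-lattice $Y$. So if $\Omega\times\Gamma$ acts on $Y$, inflation gives
\begin{equation}\label{inflation}
H^2(\Omega,(Y\otimes E_+)^\Gamma)\simeq H^2(\Omega\times\Gamma,Y\otimes E_+).
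\end{equation}

Let $\iota\in E_+$ be the component of $-1$. Suppose that a group mapping to $\Gamma$ acts on a finite set $R$, commuting with a free involution $\alpha\mapsto-\alpha$. Put $Y_R=\Z[R]/\langle[\alpha]+[-\alpha]\rangle$. For a partition $R=R^+\sqcup-R^+$, define
\[t_R(\xi,\xi')=\prod[\alpha]\otimes\iota,\qquad\text{over }\alpha\in R^+\text{ with }\xi^{-1}\alpha\notin R^+,\ (\xi\xi')^{-1}\alpha\in R^+.\]
This is a $2$-cocycle with values in $Y_R\otimes E_+$, and its class does not depend on $R^+$ \cite[Lemmas~2.1.B, 2.1.C]{LS}.

\begin{lemma}\label{tits}
The group $(N_G(T)(E)\rtimes\Gamma)/T_t$ is an extension of $W\rtimes\Gamma$ by $T_+$. Its class is the image of $t_\Phi$ under $[\alpha]\mapsto\alpha^\vee$.
\end{lemma}
\begin{proof}
Choose a pinning of $(G_E,T_E)$. Write the action of $\sigma\in\Gamma$ as $\Ad(y_\sigma)\sigma_0$, where $\sigma_0$ preserves the pinning and $y_\sigma\in G_{\mathrm{ad}}(E)$ normalizes $T$. Let $\mathcal T_0$ be the extension formed with the action $\sigma_0$. For $\mathcal T_0$, the assertion is the formula for products of Tits lifts \cite[Lemma~2.1.A]{LS}.

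Since $H^2(\Gamma,T_+)=0$, the image of $(y_\sigma)$ in $W$ lifts to a $1$-cocycle $(n_\sigma)$ in $N_G(T)(E)/T_t$, for the action $\sigma_0$. Since $H^1(\Gamma,T_{\mathrm{ad},+})=0$, the cocycles $(y_\sigma)$ and $(n_\sigma)$ are cohomologous modulo $T_{\mathrm{ad},t}$ by some $a\in T_{\mathrm{ad},+}$. The group $T_{\mathrm{ad},t}$ acts trivially on $N_G(T)(E)/T_t$, because $\lambda-w\lambda$ lies in the coroot lattice for $\lambda\in X_*(T_{\mathrm{ad}})$. So $\Ad(a)$ carries the given action on this quotient to $\Ad(n_\sigma)\sigma_0$. Thus $(n,\sigma)\mapsto(\Ad(a)(n)\,n_\sigma,\sigma)$ is an isomorphism of our extension onto $\mathcal T_0$.
\end{proof}

\begin{lemma}\label{vanishing}
Let $\Omega$ be a finite $p$-group, let $\Omega\times\Gamma$ act on $R$, and let $\vartheta$ be an $\Omega$-invariant character of $(Y_R\otimes E_+)^\Gamma$. View $t_R$ as a class of $\Omega$ by \eqref{inflation}. Then $\vartheta_*t_R=0$ in $H^2(\Omega,\C^\times)$.
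\end{lemma}
\begin{proof}
If $p$ is odd then $\iota=1$, so let $p=2$. The class is additive in $R$, so we may assume that $\Omega\times\Gamma\times\{\pm1\}$ is transitive. Let $R'$ be an orbit of $\Gamma\times\{\pm1\}$, with stabilizer $\Omega'\subset\Omega$. Then $Y_R$ is induced from $Y_{R'}$, and Shapiro's isomorphism takes $t_R$ to $t_{R'}$. So $\vartheta_*t_R$ is the corestriction of $\vartheta_*t_{R'}$. We may thus assume that $R=R'$ and, by inflation, that $\Omega$ acts faithfully.

If $\Gamma$ is transitive on $R$, then $\Omega$ is a $2$-group of automorphisms of the tame field extension corresponding to $R$. So it is cyclic, and $H^2(\Omega,\C^\times)=0$. Otherwise take for $R^+$ one of the two $\Gamma$-orbits. Then $t_R$ has $\Gamma$-invariant values, and it is inflated from the group which permutes the two orbits. That group has order at most $2$, so again $\vartheta_*t_R=0$.
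\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Assume first that $G_{\mathrm{der}}$ is simply connected. Then so is $G^0_{\mathrm{der}}$. Put $C=G^0/G^0_{\mathrm{der}}$ and $\Omega=N/G^0(F)$. By descent, $P^0_x\to C_+^\Gamma$ is surjective with kernel $G^0_{\mathrm{der}}(F)_{x,0+}$. By F3, $\theta$ induces a character $\theta_+$ of $C_+^\Gamma$. It is independent of $x$ and $\Omega$-invariant.

Let $\mathcal E$ be the quotient of $G^0(E)N\rtimes\Gamma$ by the kernel of $G^0(E)\to C(E)\to C_+$. It is an extension of $\Omega\times\Gamma$ by $C_+$. The image $\bar N$ of $N$ in $\mathcal E$ is an extension of $\Omega$ by $C_+^\Gamma$, and $\bar N\times\Gamma\subset\mathcal E$. So the classes $[\bar N]$ and $[\mathcal E]$ correspond under \eqref{inflation}.

Let $\Xi\subset W\rtimes\Gamma$ consist of the elements which are represented in $G^0(E)N\rtimes\Gamma$ and preserve a fixed positive system of $G^0$. It maps isomorphically onto $\Omega\times\Gamma$. The group $\mathcal E$ is the pushout along $T_+\to C_+$ of the extension of Lemma~\ref{tits}, restricted to $\Xi$. So $[\mathcal E]$ is the image of $t_\Phi$ under the equivariant map $Y_\Phi\to X_*(C)$. By Lemmas~\ref{N}(2) and~\ref{vanishing}, $\theta_{+*}[\bar N]=0$. This means that $\theta_+$ extends to $\bar N$, and we inflate the extension to $N$.

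In general, take a $z$-extension $G'\to G$ whose kernel $Z$ is a tame induced torus, and pull back the datum. The maps on $F$-points and on the groups $P^0_x$ are surjective, so the group $N'$ is the preimage of $N$. The character of $N'$ constructed above is trivial on $Z_t^\Gamma$, and it equals $\theta=1$ on $Z_+^\Gamma$. So it is trivial on $Z(F)$ and descends to $N$.
\end{proof}

\section{Hecke algebra isomorphism}\label{sechecke}
Put $\kappa(n)=\tilde\theta(n)\w(n)$ for $n\in N$. This action has the two equivariance properties of Proposition~\ref{system}(2), and it agrees with $\eta_x$ on $P^0_x$. Let $e_x\in\cH(G(F))$ be the idempotent of $(Q_x,\theta_x)$, and let $e^0_x\in\cH(N)$ be the idempotent of the trivial character of $P^0_x$. We first compare the algebras generated by all these idempotents.

\begin{theorem}\label{algebroid}
For $x,y\in\cB$ there are linear isomorphisms
\[e_y\cH(G(F))e_x\longrightarrow\Hom(\eta_x,\eta_y)\otimes e^0_y\cH(N)e^0_x,\qquad e_y\,knk'e_x\longmapsto\eta_y(k)\,\eps_y\kappa(n)\,\eta_x(k')\otimes e^0_yne^0_x,\]
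where $k\in P_y$, $n\in N$ and $k'\in P_x$. They are compatible with products.
\end{theorem}
\begin{proof}
For a representation $\pi$ of $G(F)$ put $\cF_x(\pi)=\Hom_{P_x}(\eta_x,\pi)$, so that $e_x\pi=\eta_x\otimes\cF_x(\pi)$. Let $\cA(x,y)$ be the space of natural transformations $\cF_x\to\cF_y$. By Yoneda's lemma,
\[e_y\cH(G(F))e_x=\Hom(\eta_x,\eta_y)\otimes\cA(x,y),\]
compatibly with products. An element $n\in N$ gives $[n]\in\cA(x,nx)$ by $f\mapsto\pi(n)f\kappa(n)^{-1}$, and then $ne_x=\kappa(n)\otimes[n]$. We have $[u]=1$ on $\cF_x$ for $u\in P^0_x$. The element $e_ye_x$ commutes with $P_x\cap P_y$. So by Proposition~\ref{system}(1) there is a unique $T_{y,x}\in\cA(x,y)$ with
\[e_ye_x=t_{y,x}\otimes T_{y,x}.\]
By uniqueness, $[n]T_{y,x}=T_{ny,nx}[n]$. Hence there is a well-defined linear map
\[\Psi\colon e^0_y\cH(N)e^0_x\to\cA(x,y),\qquad e^0_yne^0_x\mapsto T_{y,nx}[n].\]
It suffices to show that $\Psi$ is bijective and multiplicative.

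The space $e_y\cH(G(F))e_x$ is the direct sum, over $g\in P_y\backslash G(F)/P_x$, of the $(P_y,P_x)$-bimodules generated by $e_yge_x$. This element is nonzero exactly when $\theta_y$ and ${}^g\theta_x$ agree on $Q_y\cap{}^gQ_x$. That condition holds for $g\in N$ because $t_{y,gx}\neq0$, and it forces $g\in P_yNP_x$ by Proposition~\ref{intertwining}(1). For $g=n\in N$, the bimodule is $\Hom(\eta_x,\eta_y)\otimes\C\,T_{y,nx}[n]$. By Proposition~\ref{intertwining}(2), $\Psi$ takes a basis to a basis.

For multiplicativity, define $f$ to be $0$ on $\Phi(G^0)$ and $s_i$ on $\Phi(G^{i+1})\setminus\Phi(G^i)$. Write $x\preceq y$ if there is a tame $T\subset G^0$ with $x,y\in\cA(T,E)$ such that, for all roots $\alpha$,
\[U_\alpha(E)_{x,f(\alpha)+}\subset U_\alpha(E)_{y,f(\alpha)+}\subset U_\alpha(E)_{y,f(\alpha)}\subset U_\alpha(E)_{x,f(\alpha)}.\]
This holds whenever $y$ is close enough to $x$ in the apartment. If $x\preceq y$, then $Q_x\subset Q_y$, $\Lambda_x\subset\Lambda_y$ and $P^0_x\subset P^0_y\subset G^0(F)_{x,0}$. By descent, also $Q_y=P^0_y(Q_y\cap P_x)$. We claim that for $x\preceq y$ and any $z$,
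\begin{equation}\label{relations}
T_{y,x}T_{x,z}=T_{y,z},\qquad T_{x,y}T_{y,x}=\int_{P^0_y}[u]\,du\quad(\vol P^0_y=1).
\end{equation}
The first identity follows from $e_ye_x=e_y$ and $\eps_y\eps_x=\eps_y$. For the second, take $v\in\eta_y\subset\eta_x$ and $\varphi\in\cF_x(\pi)$. Then $e_y(v\otimes\varphi)=e_xe_ye_x(v\otimes\varphi)=v\otimes T_{x,y}T_{y,x}\varphi$. On the other hand, $Q_y\cap P_x$ acts on $v\otimes\varphi$ by $\theta_y$, and $u\in P^0_y$ sends it to $\theta(u)\,v\otimes[u]\varphi$. This proves \eqref{relations}.

Call an element $a\in e^0_y\cH(N)e^0_x$ \emph{multiplicative} if $\Psi(ab)=\Psi(a)\Psi(b)$ for all $b\in e^0_x\cH(N)e^0_z$ and all $z$. Such elements are closed under linear combinations and products. The elements $e^0_{nx}ne^0_x$ are multiplicative, by the equivariance of $T$. Let $x\preceq y$. The first identity in \eqref{relations} shows that $e^0_ye^0_x$ is multiplicative. So is $e^0_xe^0_y$, because
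\[T_{x,y}T_{y,nz}[n]=T_{x,y}T_{y,x}T_{x,nz}[n]=\int_{P^0_y}T_{x,unz}[un]\,du=\Psi(e^0_xe^0_yne^0_z).\]
Now let $x,y$ be arbitrary. Subdivide the segment between them as $x=z_0,\dots,z_m=y$, with consecutive points comparable for $\preceq$. If $z$ lies on a segment $[z',z'']$, then $P^0_z=(P^0_z\cap P^0_{z''})(P^0_z\cap P^0_{z'})$ by descent. Hence $e^0_ye^0_x=e^0_{z_m}\cdots e^0_{z_0}$, and this element is multiplicative. Finally $e^0_yne^0_x=(e^0_ye^0_{nx})(e^0_{nx}ne^0_x)$, so every element is multiplicative.
\end{proof}

Let $x\in\cB$, and let $K^0$ be any compact subgroup of $N$ which fixes $x$ and contains $P^0_x$. Put $K=K^0P_x$. By Proposition~\ref{intertwining}(2), $K/P_x=K^0/P^0_x$. The formula $\kappa_x(nk)=\kappa(n)\eta_x(k)$ extends $\eta_x$ to $K$. By Clifford theory, the irreducible representations of $K$ containing $\theta_x$ are exactly the
\[\rho=\rho_{-1}\otimes\kappa_x,\]
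with $\rho_{-1}$ an irreducible representation of $K^0/P^0_x$. The types of \cite{Yu,KY} are of this form. For them, $\rho_{-1}$ is the depth-zero input twisted by the character which compares the two extensions of $\eta_x$.

Let $\check{\cH}(G(F),\rho)\simeq\End_{G(F)}(\ind_K^{G(F)}\rho)$ be the convolution algebra of compactly supported $\End(\rho)$-valued functions which transform by $\rho$ on both sides.

\begin{theorem}\label{main}
For every $p$, every datum \textup{D1--D3} and every $(K,\rho)$ as above, there is an algebra isomorphism
\[\check{\cH}(N,\rho_{-1})\simeq\check{\cH}(G(F),\rho).\]
It takes the functions supported on $K^0nK^0$ onto the functions supported on $KnK$. If \textup{(GE2)} holds, then $N=G^0(F)$.
\end{theorem}
\begin{proof}
Let $\mathsf e\in\C[K^0/P^0_x]$ be a primitive idempotent for $\rho_{-1}$. Then
\[\Hom_K(\rho,\pi)=\Hom_{K^0}(\rho_{-1},\cF_x(\pi))\simeq\mathsf e\,\cF_x(\pi).\]
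So $\check{\cH}(G(F),\rho)^{\mathrm{op}}\simeq\mathsf e\,\cA(x,x)\,\mathsf e$. In the same way $\check{\cH}(N,\rho_{-1})^{\mathrm{op}}\simeq\mathsf e\,e^0_x\cH(N)e^0_x\,\mathsf e$. The isomorphism $\Psi$ is the identity on $\C[K^0/P^0_x]$. It matches the summands attached to $K^0nK^0$ and $KnK$, and $K^0\backslash N/K^0$ injects into $K\backslash G(F)/K$ by Proposition~\ref{intertwining}(2). The last assertion is Lemma~\ref{N}(2).
\end{proof}

\begin{remark}\label{sharp}
For no $p$ can $N$ be replaced by $G^0(F)$. Let $G=\mathrm{SL}_p$, and let $G^0=T$ be the diagonal torus. Choose a character $\chi$ of $F^\times$ of order $p$ and positive depth, and put $\phi_0(t)=\prod_j\chi(t_j)^j$ and $\phi_1=1$. The characters $\phi_0\circ\alpha^\vee$ are nontrivial powers of $\chi$, so (GE1) holds. A $p$-cycle in the Weyl group fixes $\phi_0$. For $K^0=T(F)_0$ and $\rho_{-1}=1$, we get $\check{\cH}(G(F),\rho)\simeq\C[N/T(F)_0]$, which is not commutative. Every Hecke algebra of an irreducible representation of a compact open subgroup of $T(F)$ is commutative.
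\end{remark}

\begin{proposition}\label{coeff}
Let $R_0=\overline{\Z}[1/p]$. One can choose $\kappa$ so that every $\kappa_x$ is defined over $R_0$ and the following holds. For every commutative $R_0$-algebra $R$ and every $R[K^0/P^0_x]$-module $\rho_{-1}$, there is a support-preserving isomorphism
\[\End_N\bigl(\ind_{K^0}^N\rho_{-1}\bigr)\simeq\End_{G(F)}\bigl(\ind_K^{G(F)}(\rho_{-1}\otimes\kappa_x)\bigr).\]
\end{proposition}
\begin{proof}
Let $\cS_0\subset\cS$ be a lattice model with coefficients in $R_0$. The $R_0$-valued test functions on $\bH$ act on it as the algebra of all finite matrices. Finitely generated projective $R_0$-modules are free, so an operator normalizing this algebra is a scalar times an automorphism of $\cS_0$. Thus $\w$ gives a homomorphism $\Delta\to\C^\times/R_0^\times$, which kills the small elements. The divisible group $R_0^\times$ is a direct factor of $\C^\times$. So we may twist $\w$, keeping Proposition~\ref{weil} true, so that it preserves $\cS_0$. We also compose $\tilde\theta$ with the projection to $R_0^\times$.

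The algebra $R_0[P_x]$ surjects onto the endomorphism ring of the free module $\eps_x\cS_0$, because $P_x$ is pro-$p$. By Lemma~\ref{twolattices}, $\tr(t_{x,y}t_{y,x})$ is a unit. So $t_{y,x}$ generates $\Hom(\eps_x\cS_0,\eps_y\cS_0)$ as a bimodule. The explicit map of Theorem~\ref{algebroid} is therefore an isomorphism over $R_0$, and hence over $R$.

Put $I_x=\ind_{P_x}^{G(F)}\eta_x$, a finitely generated projective representation. We have $\ind_K^{G(F)}(\rho_{-1}\otimes\kappa_x)=I_x\otimes_{R[K^0]}\rho_{-1}$, and similarly for $N$. So both endomorphism algebras equal $\End_{\cA}(\cA\otimes_{R[K^0]}\rho_{-1})$, where $\cA=e^0_x\cH_R(N)e^0_x$. Both decompositions by support come from that of $\cA$.
\end{proof}

\section{Bernstein blocks}\label{secblock}
We return to complex coefficients. Let $\cR_\theta(G(F))$ be the category of representations $\pi$ generated by $\sum_{x\in\cB}e_x\pi$. Let $\cR_0(N)$ be the category of representations of $N$ whose restriction to $G^0(F)$ has depth zero. Put $I_x=\ind_{P_x}^{G(F)}\eta_x$ and $I^0_x=\ind_{P^0_x}^N1$. By Theorem~\ref{algebroid}, $I^0_x\mapsto I_x$ extends to a fully faithful functor on direct summands of finite sums of the $I^0_x$. It takes $\ind_{K^0}^N\rho_{-1}$ to $\ind_K^{G(F)}\rho$.

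The following is proved in \cite{KY} under Yu's hypotheses. As there, we use the theory of covers.

\begin{proposition}\label{type}
If $K^0=G^0(F)_{x,0}$ and $\rho_{-1}$ is cuspidal, then $(K,\rho)$ is a type for a finite set of Bernstein blocks.
\end{proposition}
\begin{proof}
Choose a maximal split torus of $G^0$ whose apartment contains $x$. Let $A$ be the subtorus for which $\fa=X_*(A)\otimes\mathbb R$ is the direction of the facet of $x$. Put $M=Z_G(A)$ and $M^0=M\cap G^0$. Then $A$ is the split center of both $M^0$ and $M$. By the functor above, $\ind_K^{G(F)}\rho$ does not change when $x$ moves in its facet. So we may assume that no root which is nontrivial on $A$ has a jump at any $s_i$ at $x$.

Then $K=K_MQ_x$, where $K_M=K\cap M(F)$, and $\rho_M=\rho|_{K_M}$ is irreducible. For each parabolic subgroup $MU$, the group $K$ has an Iwahori decomposition with $K\cap U=Q_x\cap U$. By Lemma~\ref{structure}(2) and descent, $\rho$ is trivial on $K\cap U$, and likewise on the opposite side. Choose a strongly positive $z\in A(F)$ for $(MU,K)$. The pair $(K^0,\rho_{-1})$ is a cover of its restriction to $M^0$ \cite{MP,Mo2}. So $K^0zK^0$ supports an invertible element of its Hecke algebra \cite[Theorem~7.2]{BK}. By Theorem~\ref{main}, so does $KzK$. Hence $(K,\rho)$ is a cover of $(K_M,\rho_M)$. By \cite[Theorem~8.3]{BK}, a cover of a type is a type, so it remains to show that $(K_M,\rho_M)$ is a type.

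Suppose that $n\in N$ intertwines $\rho_{-1}$. After multiplying $n$ on the left by $K^0$, we may assume that $nx$ lies in our apartment. Then $\rho_{-1}$ has a nonzero vector fixed by $K^0\cap P^0_{nx}$, and cuspidality forces $nx\in x+\fa$. By Theorem~\ref{main}, for every $g$ which intertwines $\rho$, the vector distance from $x$ to $gx$ therefore lies in $W_F\fa$. Here $W_F$ is the relative Weyl group of $G$.

Let $m\in M(F)$ intertwine $\rho_M$. By the Iwahori decomposition, $ma$ intertwines $\rho$ for all $a\in A(F)$. Put $v=mx-x$ in an apartment of $M$. Then $W_F\fa$ contains the translates of $v$ by a lattice in $\fa$. So $v+\fa\subset w\fa$ for some $w\in W_F$, which gives $v\in\fa$. Thus the intertwining of $\rho_M$ is compact modulo $A(F)$. It follows that the irreducible representations of $M(F)$ containing $\rho_M$ are supercuspidal. They are stable under unramified twists, so they form a union of inertial classes. This union is finite because $\ind_{K_M}^{M(F)}\rho_M$ is finitely generated. Hence $(K_M,\rho_M)$ is a type.
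\end{proof}

\begin{theorem}\label{blocks}
The category $\cR_\theta(G(F))$ is a product of Bernstein blocks. There is an equivalence $\cR_0(N)\to\cR_\theta(G(F))$ which takes $\ind_{K^0}^N\rho_{-1}$ to $\ind_K^{G(F)}\rho$ for every $K^0$ and $\rho_{-1}$ as in Theorem~\ref{main}.
\end{theorem}
\begin{proof}
By Harish-Chandra theory for $G^0(F)_{y,0}/P^0_y$, each $I^0_y$ is a direct summand of a finite sum of representations $\ind_{K^0}^N\rho_{-1}$ as in Proposition~\ref{type}. So $I_y$ is a direct summand of the corresponding sum of the $\ind_K^{G(F)}\rho$. Hence $\cR_\theta(G(F))$ is the product of the blocks given by that proposition. The $I_x$ are finitely generated projective generators of this abelian category, and the $I^0_x$ are such generators of $\cR_0(N)$. By Theorem~\ref{algebroid}, the two families span isomorphic full subcategories. So both categories are equivalent to the category of modules over this common subcategory.
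\end{proof}

\end{document}
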